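# Natural Display Toposes of Coalgebras from One Representability Lemma

Claude

*Autonomous unpublished manuscript*

## Abstract

Zwanziger (2023) proved that Cartesian closure, type classifiers, and the properties of being a natural typos or a natural display topos pass from a natural model to its coalgebras for a Cartesian comonad. This refines the theorem of Kock and Wraith (1971) on toposes of coalgebras.

We give a short, self-contained proof of the full theorem, using pullbacks, equalizers, and the Yoneda lemma. A single representability lemma supplies the exponentials, the type classifier, and the subobject classifier. The argument does not need the comonad to act on types. It therefore applies to every Cartesian comonad that preserves display maps.

## 1 Introduction

The main theorem of Zwanziger (2023, Theorem 5.1.3) concerns the **natural model of coalgebras** $\mathbf C^\Box$ for a comonad $\Box$ on a natural model $\mathbf C$. There, the model is obtained from Gray-category theory and indexed comonads. Its type classifier is a finite 2-limit of internal categories, and its exponentials and subobject classifier are imported from topos theory. We replace all of this by two observations.

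First, a type over a coalgebra $\Gamma$ can be defined as a type $A$ of $\mathbf C$ with a coalgebra structure on $\Gamma.A$ making the projection a homomorphism. Coalgebra structures lift uniquely to pullbacks, so substitution is automatically strict.

Second, the notions of homomorphism and coalgebra are defined by the equations

$$y\circ f=\Box f\circ x,\qquad \varepsilon\circ\alpha=\mathrm{id},\qquad \delta\circ\alpha=\Box\alpha\circ\alpha .$$

The unknowns $f$ and $\alpha$, and both sides of each equation, are maps of the form $X\to\Box^nY$ with $n\le 2$. Families of such maps are representable (Lemma 5.1), so each equation is an equalizer. The first equation gives exponentials. The other two give a classifier for coalgebra structures on the pullbacks of a fixed map. For the generic type, this is the object of types. For $\top:1\to\Omega$, it is the subobject classifier.

**Outline.** Sections 2 and 3 recall standard facts and unpack the definitions. Section 4 builds the natural model of coalgebras and checks its universal property. Section 5 proves the theorem and compares the argument with earlier ones. We use Zwanziger's definitions, but assume none of his results.

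## 2 Preliminaries

All categories of contexts and of types are small. A category or functor is **Cartesian** if it has, respectively preserves, finite limits. By the Yoneda lemma, a finite limit of representable presheaves on a Cartesian category is represented by the corresponding limit of objects.

Let $\mathbf C$ be Cartesian, and write $\mathrm{Hom}_\Gamma$ for maps in $\mathbf C/\Gamma$. For $X,T\in\mathbf C/\Gamma$, put $X_T=T\times_\Gamma X$. A map $s:T'\to T$ over $\Gamma$ induces $s_X:X_{T'}\to X_T$. An **exponential** $Y^X$ in $\mathbf C/\Gamma$ is an object representing

$$T\mapsto \mathrm{Hom}_\Gamma(X_T,Y)\cong\mathrm{Hom}_T(X_T,Y_T).$$

This description shows that pullback functors preserve any exponentials that exist.

Let $(\Box,\varepsilon,\delta)$ be a Cartesian comonad on $\mathbf C$. Write $\mathbf C^\Box$ for its category of coalgebras, and $U\dashv F$ for the forgetful and cofree functors. We often leave $U$ implicit. We use two standard facts.

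**(P1)** *The functor $U$ creates finite limits.* That is, given a finite diagram of coalgebras and any limit cone over it in $\mathbf C$, exactly one coalgebra structure on the vertex makes the legs homomorphisms. The cone is then a limit in $\mathbf C^\Box$. In particular, coalgebra structures transport uniquely along isomorphisms.

**(P2)** *Cofree coalgebras exist in slices.* Given a coalgebra $(\Gamma,\gamma)$ and $Z\in\mathbf C/\Gamma$, let $F_\Gamma Z$ be the pullback of $FZ\to F\Gamma$ along the unit $\gamma:\Gamma\to F\Gamma$. Its underlying object is $\gamma^*\Box Z$, and $U\dashv F$ gives a natural bijection

$$\mathrm{Hom}_{\mathbf C^\Box/\Gamma}(T,F_\Gamma Z)\cong\mathrm{Hom}_\Gamma(T,Z).$$

When $\Gamma$ is a coalgebra and $X\in\mathbf C/\Gamma$, we call a coalgebra structure on $X$ **compatible** if it makes $X\to\Gamma$ a homomorphism.

## 3 Natural Models, Natural Typoses, and Natural Display Toposes

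This section restates the definitions of Zwanziger (2023, Chapter 3) in elementary form. The translations are known, and we include them for completeness. See also Awodey (2018) and Ahrens et al. (2024).

### 3.1 Objects

A **display category** is a category $\mathbf C$ with a class of maps, the **displays**, which admit pullbacks and are closed under pullback and composition with isomorphisms. They span full subcategories $\mathcal D(\Gamma)\subseteq\mathbf C/\Gamma$.

**Definition 3.1.** A **natural model** is a display category $\mathbf C$ with a strict map $p:\mathbf{Tm}\to\mathbf{Tp}$ of functors $\mathbf C^{\mathrm{op}}\to\mathbf{Cat}$. Each component of $p$ is required to be a discrete opfibration. Objects of $\mathbf{Tp}(\Gamma)$ are called **types**, its arrows **functions**, and objects of $\mathbf{Tm}(\Gamma)$ **terms**. Two further conditions are imposed.

1. Each type $A$ over $\Gamma$ has a chosen display $p_A:\Gamma.A\to\Gamma$ and a term $v_A$ of type $A[p_A]$. These represent the pairs consisting of a map $\sigma:\Delta\to\Gamma$ and a term of type $A[\sigma]$.
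2. The induced functors $\mathbf{Tp}(\Gamma)\to\mathcal D(\Gamma)$ are equivalences.

By the first condition, terms $a$ of type $A$ correspond to sections $\bar a$ of $p_A$. By the second, functions $f:A\to B$ correspond to maps $\Gamma.f:\Gamma.A\to\Gamma.B$ over $\Gamma$. Functions act on terms by composition, and both are reindexed by pullback. The displays are the maps isomorphic, over their codomain, to some $p_A$.

Thus, up to isomorphism, a natural model amounts to the data of Cartmell (1978): a presheaf $\mathrm{Ty}$ of types, maps $p_A$, and pullback squares

$$\begin{array}{ccc}\Delta.A[\sigma]&\xrightarrow{\ q(A,\sigma)\ }&\Gamma.A\\ \downarrow&&\downarrow\\ \Delta&\xrightarrow{\quad\sigma\quad}&\Gamma\end{array}$$

with $q(A,\mathrm{id})=\mathrm{id}$ and $q(A,\sigma\rho)=q(A,\sigma)\circ q(A[\sigma],\rho)$. Any such data give a natural model if the preceding paragraph is read as a definition.

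**Definition 3.2.** A display category $\mathbf C$, or a natural model on it, is

- **Cartesian** if $\mathbf C$ is Cartesian and each $\mathcal D(\Gamma)$ is closed under finite limits in $\mathbf C/\Gamma$;
- **Cartesian closed**, given that it is Cartesian, if $\mathbf C$ is Cartesian closed and any two displays over $\Gamma$ have an exponential in $\mathbf C/\Gamma$ that is a display.

Zwanziger also asks that pullback preserve these structures, which is automatic.

**Definition 3.3.** A **type classifier** for a natural model is an internal category whose externalization is isomorphic to $\mathbf{Tp}$. A **universe** for a display category is an internal discrete opfibration, display on objects, whose externalization is a natural model structure on it.

A **typos** is a Cartesian, Cartesian closed display category that admits a universe and whose displays are closed under composition. A **display topos** is a typos with a subobject classifier for which $\top:1\to\Omega$ and $\Omega\to1$ are displays.

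A **natural typos** (resp. **natural display topos**) is a natural model that admits a type classifier and whose display category is a typos (resp. display topos).

The next lemma is Bénabou's division of smallness into a condition on objects and local smallness (see Bénabou, 1975).

**Lemma 3.4.** *A natural model on a Cartesian category $\mathbf C$ admits a type classifier if and only if*

- (a) *the presheaf $\mathrm{Ty}$ is representable, and*
- (b) *any two displays over an object $\Gamma$ have an exponential in $\mathbf C/\Gamma$.*

*In that case, its display category admits a universe.*

*Proof.* By the Yoneda lemma, a type classifier exists exactly when $\mathrm{Ty}$ and the presheaf $\mathrm{Fn}$ of functions are representable. Suppose that $V$ represents $\mathrm{Ty}$. For types $A,B$ over $\Gamma$ and $\sigma:T\to\Gamma$, functions $A[\sigma]\to B[\sigma]$ are naturally the maps $(\Gamma.A)_T\to(\Gamma.B)_T$ over $T$.

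Hence, if $M$ represents $\mathrm{Fn}$, the pullback of $M\to V\times V$ along $(A,B)$ is an exponential of $p_A$ and $p_B$. Conversely, if $A,B$ are the types over $V\times V$ named by the projections, the domain of their exponential represents $\mathrm{Fn}$.

For the last claim, let $A_0$ be the generic type over $V$. The objects of $\mathbf{Tm}$ are represented by $V.A_0$, on which $p$ is the display $p_{A_0}$. Since $p$ is a discrete opfibration, the arrows of $\mathbf{Tm}$ are represented by the pullback of $p_{A_0}$ along the domain map $M\to V$. So $p$ is internalized by a universe. ∎

### 3.2 Morphisms and 2-Morphisms

**Definition 3.5.** A **morphism** $G:\mathbf B\to\mathbf C$ of natural models is a functor preserving displays and their pullbacks, together with functors $\mathbf{Tp}(\Gamma)\to\mathbf{Tp}(G\Gamma)$ and $\mathbf{Tm}(\Gamma)\to\mathbf{Tm}(G\Gamma)$. These must commute strictly with $p$ and with substitution, and the **comparison maps**

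$$\tau_A=\langle Gp_A,Gv_A\rangle:G(\Gamma.A)\to G\Gamma.GA$$

must be invertible.

A **2-morphism** $\theta:G\Rightarrow H$ is a natural transformation together with functions $\theta_A:GA\to(HA)[\theta_\Gamma]$. These must be natural in $A$, be stable under substitution, and carry $Ga$ to $(Ha)[\theta_\Gamma]$ for each term $a$ of type $A$. The last condition says that they lift, necessarily uniquely, to $\mathbf{Tm}$.

We write $\mathbf{NM}$ for the resulting strict 2-category. The comparison maps of a composite $HG$ are $\tau^H_{GA}\circ H\tau^G_A$.

**Lemma 3.6** (*cf.* Zwanziger 2023, §3.4 and Proposition 3.2.11)**.**

1. *A morphism amounts to a functor $G$, natural maps $\mathrm{Ty}(\Gamma)\to\mathrm{Ty}(G\Gamma)$, and isomorphisms $\tau_A$ over $G\Gamma$ satisfying*
$$\tau_A\circ Gq(A,\sigma)=q(GA,G\sigma)\circ\tau_{A[\sigma]}.\tag{1}$$
2. *Every natural transformation between the functors underlying parallel morphisms extends uniquely to a 2-morphism.*

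*Proof.* 1. For a morphism, both sides of (1) classify the pair $(G\sigma\circ Gp_{A[\sigma]},\,Gv_{A[\sigma]})$. Every term satisfies $a=v_A[\bar a]$, and every function is determined by its value on $v_A$. The actions on terms and functions are therefore forced:

$$\overline{Ga}=\tau_A\circ G\bar a,\qquad G\Gamma.Gf=\tau_B\circ G(\Gamma.f)\circ\tau_A^{-1}.$$

Conversely, these formulas define functors commuting with $p$. By (1), they commute with substitution and have comparison maps $\tau_A$. Equation (1) also identifies the image under $G$ of each $q$-square with a $q$-square, so $G$ preserves displays and their pullbacks.

2. Stability under substitution and the condition on terms, applied to $v_A$, force

$$q(HA,\theta_\Gamma)\circ(G\Gamma.\theta_A)\circ\tau^G_A=\tau^H_A\circ\theta_{\Gamma.A}.$$

Since the $q$-square is a pullback, this equation has exactly one solution $\theta_A$. The three conditions on this solution can be checked after composing with the projection $q$. They then become the naturality of $\theta$ at $\Gamma.f$, at $q(A,\sigma)$, and at $\bar a$, respectively. ∎

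## 4 The Natural Model of Coalgebras

Let $\mathbf C$ be a natural model on a Cartesian category, and let $\Box$ be any Cartesian comonad on that category.

**Definition 4.1.** For a coalgebra $\Gamma$, put

$$\mathrm{Ty}^\Box(\Gamma)=\{(A,\alpha)\mid A\in\mathrm{Ty}(U\Gamma),\ \alpha\text{ a compatible coalgebra structure on }\Gamma.A\}.$$

The extension of $\Gamma$ by $(A,\alpha)$ is $(\Gamma.A,\alpha)$, with projection $p_A$. For a homomorphism $\sigma:\Delta\to\Gamma$, put $(A,\alpha)[\sigma]=(A[\sigma],\alpha')$, where $\alpha'$ is the unique compatible structure making $q(A,\sigma)$ a homomorphism. The maps $q$ are those of $\mathbf C$.

By (P1), $\alpha'$ exists and the $q$-squares are pullbacks of coalgebras. Substitution is strictly functorial because $\alpha'$ is unique. We thus have a natural model $\mathbf C^\Box$. By transport of structure, *a homomorphism is a display exactly when its underlying map is one.*

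A **Cartesian comonad of natural models** is a comonad in $\mathbf{NM}$ whose underlying functor is Cartesian. Zwanziger's natural model of coalgebras is its **object of coalgebras** in the sense of Street (1972). That object is characterized up to isomorphism by the property in the next proposition, so it agrees with ours.

By Lemma 3.6, forgetting $\alpha$ makes $U:\mathbf C^\Box\to\mathbf C$ a morphism with identity comparison maps. When $\Box$ is a comonad in $\mathbf{NM}$, the structure maps of the coalgebras form a 2-morphism $u:U\Rightarrow\Box U$.

**Proposition 4.2.** *Let $\Box$ be a Cartesian comonad of natural models on $\mathbf C$. For every natural model $\mathbf B$, the assignment $K\mapsto(UK,uK)$ is an isomorphism from $\mathbf{NM}(\mathbf B,\mathbf C^\Box)$ to the category of coalgebras for $\Box\circ(-)$ on $\mathbf{NM}(\mathbf B,\mathbf C)$.*

*Proof.* Let $(G,g:G\Rightarrow\Box G)$ be such a coalgebra. A preimage $K$ must satisfy $K\Gamma=(G\Gamma,g_\Gamma)$ and $K\sigma=G\sigma$, and it must have the same comparison maps as $G$. It must therefore send $A$ to $(GA,\alpha)$, where $\alpha$ is the transport of $g_{\Gamma.A}$ along $\tau_A$.

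These assignments do define a morphism. The structure $\alpha$ is compatible because $p_{GA}=Gp_A\circ\tau_A^{-1}$ is a composite of homomorphisms. By (1), so is $q(GA,G\sigma)$, which says that $K(A[\sigma])=(KA)[K\sigma]$. Now apply Lemma 3.6(1).

By Lemma 3.6(2), the arrows in both categories are the natural transformations $G\Rightarrow G'$ whose components are homomorphisms. ∎

## 5 The Natural Display Topos of Coalgebras

### 5.1 Representability

In this subsection, $\Box$ is a Cartesian comonad on a Cartesian category $\mathbf C$. For a coalgebra $(T,t)$, define $t_n:T\to\Box^nT$ by

$$t_0=\mathrm{id},\qquad t_1=t,\qquad t_2=\Box t\circ t=\delta\circ t .$$

Every homomorphism $s:(T',t')\to(T,t)$ satisfies $t_n\circ s=\Box^ns\circ t'_n$.

Fix a coalgebra $(\Gamma,\gamma)$ and objects $X,Y\in\mathbf C/\Gamma$, which need not be coalgebras. For $T\in\mathbf C^\Box/\Gamma$ and $n\le2$, let $H_n(X,Y)(T)$ be the set of maps $f$ **over $t_n$**, meaning that the square

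$$\begin{array}{ccc}X_T&\xrightarrow{\ f\ }&\Box^n(Y_T)\\ \downarrow&&\downarrow\\ T&\xrightarrow{\ t_n\ }&\Box^nT\end{array}$$

commutes. Given $s:T'\to T$ in $\mathbf C^\Box/\Gamma$, the object $\Box^n(Y_{T'})$ is the pullback of $\Box^n(Y_T)$ along $\Box^ns$. So there is a unique $f'\in H_n(X,Y)(T')$ with

$$\Box^ns_Y\circ f'=f\circ s_X.\tag{2}$$

Taking $f'$ as the restriction of $f$ makes $H_n(X,Y)$ a presheaf on $\mathbf C^\Box/\Gamma$.

Call the pair $(X,Y)$ **admissible** if the exponentials $(\gamma_n^*\Box^nY)^X$ exist in $\mathbf C/\Gamma$ for $n\le 2$.

**Lemma 5.1.** *If $(X,Y)$ is admissible, then $H_n(X,Y)$ is represented by $F_\Gamma\big((\gamma_n^*\Box^nY)^X\big)$.*

*Proof.* Let $\sigma:T\to\Gamma$ be a homomorphism. Since $\Box^n(Y_T)$ is the pullback of $\Box^nY$ along $\Box^n\sigma$, a map $f$ over $t_n$ amounts to a map $h:X_T\to\Box^nY$ over $\Box^n\sigma\circ t_n=\gamma_n\circ\sigma$. By (2), restriction sends $h$ to $h\circ s_X$. So, naturally in $T$,

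$$H_n(X,Y)(T)\cong\mathrm{Hom}_\Gamma(X_T,\gamma_n^*\Box^nY)\cong\mathrm{Hom}_\Gamma\big(T,(\gamma_n^*\Box^nY)^X\big).$$

Apply (P2). ∎

We now read the definitions of homomorphism and of coalgebra as equalizers of these presheaves.

**Lemma 5.2.** *Let $X,Y\in\mathbf C^\Box/\Gamma$ have an admissible underlying pair. Their exponential in $\mathbf C^\Box/\Gamma$ exists. It is an equalizer of two maps*

$$F_\Gamma\big((UY)^{UX}\big)\rightrightarrows F_\Gamma\big((\gamma^*\Box UY)^{UX}\big).$$

*Proof.* By (P1), $X_T$ and $Y_T$ carry compatible structures $x_T$ and $y_T$, for which $s_X$ and $s_Y$ are homomorphisms. The homomorphisms $X_T\to Y_T$ over $T$ form the equalizer of

$$H_0(X,Y)\rightrightarrows H_1(X,Y),\qquad f\mapsto y_T\circ f,\quad f\mapsto\Box f\circ x_T .$$

Both composites lie over $t$. Both assignments are natural, since (2) for $f$ gives

$$\Box s_Y\circ y_{T'}\circ f'=y_T\circ f\circ s_X,\qquad \Box s_Y\circ\Box f'\circ x_{T'}=\Box f\circ x_T\circ s_X .$$

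Apply Lemma 5.1. ∎

For a map $\pi:E\to V$ of $\mathbf C$, define a presheaf on $\mathbf C^\Box$ by

$$P_\pi(T)=\{(A,\alpha)\mid A:UT\to V,\ \alpha\text{ a compatible coalgebra structure on }A^*E\}.$$

Restriction is by pullback, using (P1). By transport of structure, the choice of the pullbacks $A^*E$ does not affect $P_\pi$ up to isomorphism.

**Lemma 5.3.** *Put $\Gamma=FV$ and $X=\varepsilon_V^*E\in\mathbf C/\Gamma$. If $(X,X)$ is admissible, then $P_\pi$ is representable.*

*Proof.* Maps $A:UT\to V$ correspond to homomorphisms $\sigma:T\to\Gamma$ by $A=\varepsilon_V\circ\sigma$, and we may take $A^*E=X_T$. The compatible coalgebra structures on $X_T$ form the equalizer of

$$H_1(X,X)\rightrightarrows H_0(X,X)\times H_2(X,X),$$

$$\alpha\mapsto(\varepsilon\circ\alpha,\ \delta\circ\alpha),\qquad\alpha\mapsto(\mathrm{id},\ \Box\alpha\circ\alpha).$$

These assignments are well defined, since $\varepsilon\circ\alpha$, $\delta\circ\alpha$, and $\Box\alpha\circ\alpha$ lie over $\varepsilon\circ t=t_0$, $\delta\circ t=t_2$, and $\Box t\circ t=t_2$. They are natural, since $\Box s_X\circ\alpha'=\alpha\circ s_X$ gives

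$$\begin{aligned}s_X\circ\varepsilon\circ\alpha'&=\varepsilon\circ\alpha\circ s_X,\\ \Box^2s_X\circ\delta\circ\alpha'&=\delta\circ\alpha\circ s_X,\\ \Box^2s_X\circ\Box\alpha'\circ\alpha'&=\Box\alpha\circ\alpha\circ s_X .\end{aligned}$$

By Lemma 5.1, the equalizer is represented by some $W\to\Gamma$ in $\mathbf C^\Box/\Gamma$. For coalgebra structures, (2) says that $s_X$ is a homomorphism, so restriction agrees with that of $P_\pi$. A homomorphism $T\to W$ is therefore naturally a pair $(\sigma,\alpha)$, that is, an element of $P_\pi(T)$. ∎

### 5.2 Main Theorem

**Theorem 5.4.** *Let $\mathbf C$ be a Cartesian natural model, and let $\Box$ be a Cartesian comonad on its underlying category that preserves displays. Then the natural model $\mathbf C^\Box$ is Cartesian. Moreover, each of the following properties passes from $\mathbf C$ to $\mathbf C^\Box$:*

1. *being Cartesian closed;*
2. *admitting a type classifier;*
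3. *being a natural typos;*
4. *being a natural display topos.*

Every Cartesian comonad of natural models satisfies the hypothesis. In view of Proposition 4.2, this contains Theorem 5.1.3 of Zwanziger (2023).

*Proof.* The model $\mathbf C^\Box$ is Cartesian because $U$ creates finite limits, and preserves and reflects displays.

If $Z$ is a display over a coalgebra $(\Gamma,\gamma)$, then so are $\gamma_n^*\Box^nZ$ and $F_\Gamma Z$. Under each of the four hypotheses, any two displays of $\mathbf C$ over the same object have an exponential in the slice, by definition or by Lemma 3.4. Hence *every pair of displays of $\mathbf C$ over a coalgebra is admissible.*

1. By Lemma 5.2, two displays in $\mathbf C^\Box/\Gamma$ have an exponential. It is an equalizer of maps between displays over $\Gamma$, so it is a display. Over the terminal coalgebra, every pair of objects is admissible because $\mathbf C$ is Cartesian closed. So Lemma 5.2 also shows that the category $\mathbf C^\Box$ is Cartesian closed.

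2. We check the conditions of Lemma 3.4. Condition (b) holds by Lemma 5.2. For (a), let $V$ represent $\mathrm{Ty}$, with generic type $A_0$, and put $\pi=p_{A_0}$. If we choose the $q$-squares as the pullbacks of $\pi$, then $P_\pi$ is $\mathrm{Ty}^\Box$. It is representable by Lemma 5.3.

3. The displays of $\mathbf C^\Box$ are closed under composition because those of $\mathbf C$ are. Parts 1 and 2 and the last claim of Lemma 3.4 give the remaining conditions.

4. By part 3, only the subobject classifier remains. Apply Lemma 5.3 to the display $\top:1\to\Omega$, and let $\Omega'$ represent $P_\top$.

   Since $\Box$ preserves monomorphisms, a subobject of $UT$ carries at most one compatible structure. Since $U$ is Cartesian and faithful, it preserves and reflects monomorphisms. So $P_\top$ is the presheaf of subobjects on $\mathbf C^\Box$, and $\Omega'$ is a subobject classifier. Uniqueness of the structure also makes the projection $P_\top\to\mathrm{Hom}(U-,\Omega)$ injective, giving a monomorphism $\Omega'\rightarrowtail F\Omega$.

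   Every monomorphism of $\mathbf C$ is a pullback of $\top$, so every monomorphism of $\mathbf C^\Box$ is a display. This covers $1\to\Omega'$ and $\Omega'\rightarrowtail F\Omega$. Finally, $F\Omega\to F1\cong1$ is a display, and hence so is the composite $\Omega'\to1$. ∎

### 5.3 Corollaries

**Corollary 5.5** (Zwanziger 2023, Corollary 5.2.1)**.** *Let $\Box$ be a display-preserving Cartesian comonad on a Cartesian display category $\mathbf C$. Take the displays of $\mathbf C^\Box$ to be the homomorphisms with an underlying display. Admitting a universe, being a typos, and being a display topos each pass from $\mathbf C$ to $\mathbf C^\Box$.*

*Proof.* A universe makes $\mathbf C$ a natural model with a type classifier. Apply Theorem 5.4 and Lemma 3.4. ∎

For the type classifier, preservation of displays served only to guarantee admissibility. It can therefore often be dropped.

**Corollary 5.6.** *Let $\mathbf C$ be a natural model with a type classifier, whose underlying category is Cartesian and locally Cartesian closed. For every Cartesian comonad $\Box$ on that category, the natural model $\mathbf C^\Box$ admits a type classifier.*

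*Proof.* Every pair is admissible, so the proof of Theorem 5.4(2) applies. ∎

### Comparison to Other Work

The theorem is due to Zwanziger (2023), whose proof is the closest earlier argument. Several of his ideas remain here. He uses $U\dashv F$ to represent types over underlying contexts. In the proof of his Proposition 4.2.3, he observes that compatible structures on a display correspond to coalgebras for an induced indexed comonad. He also stresses the analogy between the type classifier and the subobject classifier. Our type classifier is necessarily isomorphic to his.

The difference lies in what the proofs require. Zwanziger obtains $\mathbf C^\Box$ by passing to categories with attributes and presenting their 2-category as an equi-comma object. He then combines Gray-monadicity with the indexed coalgebras of Hermida (1993). Definition 4.1 and Proposition 4.2 replace that development.

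He next draws on three separate constructions: objects of coalgebras among internal categories (Street, 1976), exponentials of coalgebras (Johnstone, 2002, A4.2.1), and the subobject classifier of Kock and Wraith (1971). Lemma 5.1 and its two equalizers replace all three. Because we need no action of $\Box$ on types, Corollary 5.5 also avoids his 2-equivalence between display categories with universes and natural models with type classifiers.

The equalizer formula in Lemma 5.2 is classical. See Mac Lane and Moerdijk (1992, §V.8), and Uemura (2019, §3) for dependent products. Warren (2007) treats coalgebras in categories of classes. Zwanziger (2024) treats hierarchies of universes subject to a density axiom, with universes given by generic maps rather than type classifiers.
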